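\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\sh}{sh}
\newcommand{\qn}{\mathrm{qn}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ca}[1]{\mathcal{#1}}

\title{Graph Product Structure for $k$-Planar Graphs:\\ Treewidth versus Clique Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product structure theorem places every graph of a class inside the strong product $H\boxtimes P\boxtimes K_c$ of a graph of small treewidth, a path, and a clique. Bekos, Da~Lozzo, Hlin\v{e}n\'y, and Kaufmann asked whether $k$-planar graphs admit such a theorem with constant treewidth and with a clique of size linear in~$k$.

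We answer this question in the negative, and we nearly determine the trade-off between the two parameters. For every fixed $t\ge3$, treewidth $t$ requires a clique of size $k^{1+1/(t-1)}$, up to a polylogarithmic factor, and a clique of size $O(k^{1+1/(t-2)})$ suffices. Hence, the least treewidth that can be combined with a clique of size $O(k^{1+\varepsilon})$ is $\lceil 1/\varepsilon\rceil+1$ or $\lceil 1/\varepsilon\rceil+2$. With a clique of linear size, the optimal treewidth is $\Theta(\log k/\log\log k)$. For graphs of bounded radius, the exponent of our lower bound is exact. If $H$ has to be planar, then the clique must have size $k^{2-o(1)}$, whatever the treewidth of~$H$. As an application, the queue number and the non-repetitive chromatic number of $k$-planar graphs are at most $k^{1+o(1)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graph product structure theory started with the theorem of Dujmovi\'c et al.~\cite{DJMMUW} that every planar graph is a subgraph of $H\boxtimes P\boxtimes K_3$, for a path $P$ and a planar graph $H$ of treewidth at most~$3$. This theorem led to the first constant bounds on the queue number~\cite{DJMMUW} and on the non-repetitive chromatic number~\cite{DEJWW} of planar graphs. For a general product $H\boxtimes P\boxtimes K_c$, the bounds in these applications are linear in $c$ and exponential in the treewidth of~$H$. One therefore wants constant treewidth and, subject to this, a clique that is as small as possible.

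Beyond minor-closed classes, the main test case is the class of $k$-planar graphs, which can be drawn so that every edge is crossed at most $k$ times. Dujmovi\'c, Morin, and Wood~\cite{DMW} obtained a product structure for these graphs with treewidth $O(k^3)$ and a clique of size $O(k^2)$. Distel, Hickingbotham, Seweryn, and Wood~\cite{DHSW} reduced the treewidth to the constant $15\,288\,899$, at the price of a clique whose size grows very quickly with~$k$. In the other direction, $k$-planar graphs can have layered treewidth $\Omega(k)$~\cite{DEW}, so constant treewidth requires a clique of size $\Omega(k)$.

Bekos, Da~Lozzo, Hlin\v{e}n\'y, and Kaufmann~\cite{BDHK} studied $h$-framed graphs, in which the crossings are confined to faces of size at most $h$ of a biconnected spanning plane subgraph. They showed that a planar graph $H$ of treewidth $3$ and a clique of size $O(h)$ suffice for this class. They then asked whether all $k$-planar graphs have a product structure in which $H$ has constant treewidth, and is possibly even planar, and the clique has size~$O(k)$.

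\myparagraph{Our contribution.}
We show that the answer is negative, although every exponent larger than $1$ can be reached with constant treewidth. Let $c(k,t)$ be the least $c$ such that every $k$-planar graph is a subgraph of $H\boxtimes P\boxtimes K_c$, for some path $P$ and some graph $H$ of treewidth at most~$t$. No such $c$ exists for $t\le 2$, even for planar graphs~\cite{DJMMUW}. For $3\le t\le\frac12\log k$, Theorems~\ref{thm:upper} and~\ref{thm:lower} give
\begin{equation}\label{eq:main}
\Omega\!\left(\frac{k^{1+1/(t-1)}}{\log^{11}k}\right)\;\le\; c(k,t)\;\le\; O\!\left(k^{1+1/(t-2)}\right),
\end{equation}
where the hidden constants are absolute. We do not determine the exact exponent in general. However, up to the logarithmic factor, the two bounds differ by only one unit of treewidth. We also obtain the following results.
\begin{itemize}
\item \textbf{Linear cliques.} With a clique of size $\Theta(k)$, treewidth $\Theta(\log k/\log\log k)$ is necessary and sufficient (Theorem~\ref{thm:linear} and Corollary~\ref{cor:tradeoff}).
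\item \textbf{Bounded radius.} The graphs in our lower bound have radius $1$. For graphs of bounded radius, the exponent $1+1/(t-1)$ is exact (Theorem~\ref{thm:radius}). This also settles the trade-off for outer $k$-planar graphs, up to a polylogarithmic factor (Corollary~\ref{cor:outer}).
\item \textbf{Planar factors.} If $H$ is planar, of any treewidth, then the clique must have size $\Omega(k^2/\log^{16}k)$ (Theorem~\ref{thm:lower}).
\end{itemize}

\myparagraph{Consequences for other parameters.}
The product structure of~\cite{DMW} bounds the queue number and the non-repetitive chromatic number of $k$-planar graphs by $2^{O(k^3)}$. Our upper bound gives $k\cdot2^{O(\sqrt{\log k})}$ for both. It also bounds the $p$-centered chromatic number by $k^{1+\varepsilon}$ times a polynomial in $p$ whose degree depends only on~$\varepsilon$; see Section~\ref{sec:consequences}.

\myparagraph{Related techniques.}
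Our upper bound builds on the decompositions along BFS paths in~\cite{DJMMUW,PS}, and it treats crossings and layers as in~\cite{DEW}. It keeps new paths away from earlier ones for as long as possible, an idea related to those in~\cite{CCLMST,DHSW}. The balanced splitting of a boundary goes back to the work on tree-partitions of graphs of bounded degree and treewidth~\cite{DO,Wood}. Our main addition is to weight the boundary by age, so that the oldest parts disappear from it at a prescribed rate. Trade-offs in which the clique size depends on the number of vertices were studied by Dvo\v{r}\'ak and Wood~\cite{DW}.

\section{Preliminaries}\label{sec:prelim}

\myparagraph{Graphs.}
Graphs are finite and simple, and logarithms are binary. For $U\subseteq V(G)$, we write $N_G(U)$ for the set of vertices outside $U$ that have a neighbor in~$U$. We often identify a path or a tree with its vertex set. Hidden constants are absolute, unless a parameter is said to be fixed.

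\myparagraph{Drawings.}
In a drawing, no edge crosses itself and no three edges cross at one point. A graph is \emph{$k$-planar} if it has a drawing in the plane with at most $k$ crossings on each edge. It is \emph{outer $k$-planar} if it has such a drawing with straight edges and with the vertices in convex position. Adding a vertex adjacent to all vertices of an outer $k$-planar graph yields a $k$-planar graph.

\myparagraph{Treewidth.}
A \emph{tree-decomposition} of $H$ assigns a \emph{bag} of vertices to each node of a tree. The bags containing any given vertex must form a non-empty subtree, and the ends of each edge must share a bag. The \emph{treewidth} $\tw(H)$ is the least $t$ such that this is possible with bags of size at most $t+1$. We use the following standard facts. Pairwise intersecting subtrees of a tree have a common node (the \emph{Helly property}). Intersection graphs of subtrees are chordal. A graph of treewidth at most $t$ has no $K_{t+2}$ minor. Adding a vertex adjacent to all others raises the treewidth by exactly one.

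\myparagraph{Strong products and layerings.}
The \emph{strong product} $X\boxtimes Y$ has vertex set $V(X)\times V(Y)$, and two distinct pairs are adjacent if they are equal or adjacent in each coordinate. A \emph{layering} of $G$ is an ordered partition $(W_0,W_1,\dots)$ of $V(G)$ such that the ends of each edge lie in the same layer or in consecutive layers. For a partition $\ca R$ of $V(G)$, the \emph{quotient} $G/\ca R$ has the parts as vertices, and two parts are adjacent if an edge of $G$ joins them.

\begin{lemma}[Dujmovi\'c et al.~\cite{DJMMUW}]\label{lem:product}
We have $G\subseteq H\boxtimes P\boxtimes K_c$ for some path $P$ if and only if $G$ has a layering and a partition $\ca R$ such that $G/\ca R\subseteq H$ and every part has at most $c$ vertices in each layer.
\end{lemma}

Our partitions are constructed recursively. A \emph{hierarchy} of $G$ is a rooted tree in which every node carries two sets $\emptyset\ne Z\subseteq U\subseteq V(G)$, subject to the following conditions. At the root, $U=V(G)$. At every node, the sets $U'$ of its children partition $U\setminus Z$, and each of them satisfies $N_G(U')\subseteq Z\cup N_G(U)$. Thus, the sets $Z$ partition $V(G)$.

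\begin{lemma}\label{lem:hierarchy}
Let $\ca R$ be the partition formed by the sets $Z$ of a hierarchy, or any refinement of it. Assign to each node the parts of $\ca R$ that meet $Z\cup N_G(U)$. This is a tree-decomposition of $G/\ca R$.
\end{lemma}
\begin{proof}
Say that the vertices of $Z$ are \emph{placed} at the node that carries~$Z$. Consider an edge $uv$, where $u$ is placed at a node $\nu$. By symmetry, assume that $v$ is not placed at a proper descendant of~$\nu$. Then both ends lie in the set $Z\cup N_G(U)$ of~$\nu$. Next, suppose that a part placed at $\nu$ occurs in the bag of another node, with set~$U'$. This part meets $N_G(U')$, so it also occurs in the bag of the parent of that node. Hence, the bags containing it form a subtree whose highest node is~$\nu$.
\end{proof}

\section{Computing the Product Structure}\label{sec:upper}

In this section, we prove the upper bound in~\eqref{eq:main}, followed by two variants.

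\begin{theorem}[Product Structure Theorem for $k$-Planar Graphs]\label{thm:upper}
Let $k\ge1$ and $t\ge3$ be integers. Every $k$-planar graph $G$ is a subgraph of $H\boxtimes P\boxtimes K_c$, where $\tw(H)\le t$, $P$ is a path, and $c=O(k^{1+1/(t-2)})$.
\end{theorem}

We repeatedly cut the drawing along $O(m)$ paths, where $m$ is about $k^{1/(t-2)}$. The vertices on these paths and the ends of the edges crossing them form a new part. The difficulty is that these ends are scattered inside the regions that remain, so the part stays adjacent to many later regions. We cover the relevant vertices by disjoint trees, called territories. A new part needs only $O(m^{t-2})$ territories in each region, and each later step reduces the number that it may keep by a factor of~$m$. We first set up the tools, and then give the recursion in Lemma~\ref{lem:recurse}.

\myparagraph{Layering $G$.}
We may assume that $G$ has at least four vertices. Take a $k$-planar drawing of $G$, replace each crossing by a \emph{dummy} vertex, discard parallel copies of edges, and add edges to obtain a plane triangulation~$\Gamma$. The vertices of $G$ are called \emph{real}. Each edge of $G$ corresponds to a path of length at most $k+1$ in $\Gamma$, its \emph{route}, whose inner vertices are dummies.

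The \emph{shadow} $\sh(x)$ of a real vertex $x$ is $\{x\}$. The shadow of a dummy vertex consists of the ends of the two edges that cross there. Thus, $\sh(x)$ has at most four vertices, all within distance $k$ of $x$ in~$\Gamma$. The shadow of a set is the union of the shadows of its elements.

Fix a real vertex~$r$. The \emph{depth} of a vertex is its distance from $r$ in~$\Gamma$. Let $W_i$ consist of the real vertices whose depth $d$ satisfies $\lfloor d/(k+1)\rfloor=i$. Then $(W_0,W_1,\dots)$ is a layering of $G$, which we use throughout this section.

\myparagraph{Cutting along a tree.}
Let $T$ be any spanning tree of $\Gamma$, rooted at~$r$. Cutting the sphere along $T$ gives a polygon that is triangulated by the edges outside~$T$. Its triangles are the faces of $\Gamma$, and they are the nodes of the \emph{dual tree}. Each \emph{corner} of the polygon is a copy of a vertex of~$\Gamma$. List the corners along the boundary, starting anywhere. This list follows a closed walk that uses each edge of $T$ twice.

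An \emph{interval} $I$ is a non-empty set of consecutive corners in the list. The set $V(I)$ of vertices with a copy in $I$ induces a subtree of~$T$, and we say that $I$ \emph{meets} a set if $V(I)$ does. A \emph{division} is a partition of the list into intervals. The common refinement of several divisions has at most as many intervals as these divisions have in total.

\begin{lemma}\label{lem:division}
Let $\ca Q$ be a family of $N$ pairwise disjoint subtrees of~$T$.
\begin{enumerate}[label=(\alph*)]
\item\label{div:count} For every integer $j\ge1$, there is a division into at most $1+2N/j$ intervals, each meeting at most $j$ members of~$\ca Q$.
\item\label{div:weight} Suppose that the members have weights in $(0,w]$ with sum at most~$W$. Then there is a division into at most $1+2W/w$ intervals, each meeting members of total weight less than~$3w$.
\end{enumerate}
\end{lemma}
\begin{proof}
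For each corner in turn, write down the member that contains its vertex, if any. Two members $A$ and $B$ are separated by an edge of $T$, which is used only twice. Hence, the sequence has no subsequence $A,B,A,B$. Such a sequence on $N$ symbols has at most $2N$ maximal runs of equal symbols~\cite{DS}. Cutting after every $j$-th run proves~\ref{div:count}.

For~\ref{div:weight}, scan the list and close the current interval as soon as it meets members of total weight at least~$2w$. Every interval then meets weight less than $3w$. Suppose that $q$ intervals are closed in this way, so there are at most $q+1$ in total. For $0<x\le w$, let $N_x$ be the number of members of weight at least~$x$. The sequence of these members alone has at most $2N_x$ runs, and each cut splits at most one run. So there are at most $2N_x+q$ pairs consisting of such a member and a closed interval that meets it. Integrating over $x$ gives $2wq\le 2W+wq$, that is, $q\le 2W/w$.
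\end{proof}

Given a division, a face is \emph{rainbow} if its three corners lie in three different intervals. A \emph{leg} is the path of $T$ from a vertex of a rainbow face to~$r$. A \emph{piece} is a component of the dual tree after the rainbow faces are deleted. For a piece $\sigma$, let $V(\sigma)$ be the set of vertices of its faces.

\begin{lemma}\label{lem:pieces}
For a division into $q\ge3$ intervals, the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{pc:number} There are at most $3q$ legs and at most $3q$ pieces.
\item\label{pc:two} For every piece $\sigma$, there are intervals $I$ and $J$ with $V(\sigma)\subseteq V(I)\cup V(J)$.
\item\label{pc:inner} If a vertex lies on no leg, then all faces incident to it belong to one piece.
\item\label{pc:bound} For every piece $\sigma$, there are at most six legs, called its \emph{bounding legs}, that contain all vertices of $V(\sigma)$ lying on legs.
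\end{enumerate}
\end{lemma}
\begin{proof}
Call a side or a diagonal of the polygon \emph{mixed} if its ends lie in different intervals. A face whose corners lie in one, two, or three intervals has zero, two, or three mixed edges, respectively. Keep only the dual edges that cross mixed diagonals, and attach a leaf across each of the $q$ mixed sides. The resulting forest has $q$ nodes of degree one, and its nodes of degree three are the rainbow faces. So there are fewer than $q$ rainbow faces, which gives~\ref{pc:number}.

If a diagonal is not mixed, then all corners on one of its sides lie in a single interval. Hence, the dual path between two faces with mixed edges crosses only mixed diagonals. It follows that the faces of $\sigma$ with mixed edges, if any, form a path, and that they all use the same two intervals. Adjacent faces share two corners, so the other faces of $\sigma$ use no further interval. If $\sigma$ has no face with mixed edges, then it uses only one interval. This proves~\ref{pc:two}. It also shows that at most two rainbow faces are adjacent to $\sigma$, since they must be attached at the ends of this path. Their legs are the bounding legs of~$\sigma$.

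For the rest we use the usual tree--cotree argument; see, e.g.,~\cite{Eppstein}. For a vertex $v$, let $D_v$ be the set of faces incident to $v$ or to a descendant of~$v$. The copies of these vertices are consecutive around the polygon, so $D_v$ is connected in the dual tree. Moreover, $v$ lies on a leg of a rainbow face if and only if this face is in~$D_v$. If $v$ lies on no leg, then $D_v$ is therefore contained in one piece. If $v\in V(\sigma)$ lies on a leg, then $D_v$ contains a rainbow face adjacent to~$\sigma$. This proves \ref{pc:inner} and~\ref{pc:bound}.
\end{proof}

\myparagraph{Partitioning $G$.}
The spanning tree changes during the recursion. The portion of it that is prescribed by earlier steps is recorded as follows.

\begin{definition}\label{def:scaffold}
A \emph{scaffold} for a set $U\subseteq V(G)$ is a pair $(F,S)$ of trees with $r\in S\subseteq F\subseteq\Gamma$, such that every vertex of $F$ is at distance at most $k$ from $S$ in $F$, and $U$ is disjoint from $F$ and from $\sh(S)$.
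\end{definition}

Given a scaffold, call a vertex \emph{far} if its distance from $F$ in $\Gamma$ exceeds~$k$. We extend $F$ to a spanning tree~$T$. Each far vertex chooses as its parent a neighbor of smaller depth. Each other vertex outside $F$ chooses a neighbor closer to~$F$. Following parents, we eventually reach a vertex that is not far, and from there we reach $F$ without meeting another far vertex. So $T$ is indeed a spanning tree.

\begin{property}\label{prop:leg}
Let $\Lambda$ be a path of $T$ that ends at~$r$. The far vertices of $\Lambda$, if any, form a subpath and have distinct depths. At most $2k$ other vertices of $\Lambda$ lie outside~$S$. The set $U\cap\sh(\Lambda)$ has at most $24k$ vertices in each layer.
\end{property}
\begin{proof}
After its far vertices, $\Lambda$ has at most $k$ vertices outside $F$, then at most $k$ vertices of $F-S$, and then it stays in~$S$. The shadow of $S$ avoids~$U$. The vertices whose shadow meets a given layer have at most $3k+1$ different depths. This gives the bound $4(3k+1+2k)\le24k$.
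\end{proof}

We now describe how to \emph{split} a non-empty set $U$, given a scaffold for $U$ and a division for the resulting tree~$T$. First, make at most two more cuts in the division, so that some face incident to a vertex of $U$ is rainbow. Let $S'$ be the union of $S$ and all legs, which is a subtree of~$T$. For each piece $\sigma$, set
\[
Z:=U\cap\sh(S'),\qquad Z_\sigma:=Z\cap V(\sigma),\qquad U_\sigma:=(U\setminus Z)\cap V(\sigma).
\]

\begin{lemma}\label{lem:split}
A split has the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{sp:part} The set $Z$ is not empty, and the non-empty sets $U_\sigma$ partition $U\setminus Z$.
\item\label{sp:nbr} $N_G(U_\sigma)\subseteq Z_\sigma\cup\big(N_G(U)\cap V(\sigma)\big)$.
\item\label{sp:tether} Every $z\in Z_\sigma$ has an \emph{anchor}: a vertex $x\in V(\sigma)\setminus S$ on a bounding leg of $\sigma$, with $z\in\sh(x)$. It is joined to this anchor by a \emph{tether}: a path of length at most $k$ in $\Gamma$ that meets $S'$ only in $x$ and has no real vertex other than~$z$.
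\end{enumerate}
\end{lemma}
\begin{proof}
Some vertex of $U$ lies on a leg, and no vertex of $U\setminus Z$ does. So~\ref{sp:part} follows from Lemma~\ref{lem:pieces}\ref{pc:inner}. By the same statement, a path of $\Gamma$ that starts in $V(\sigma)$ stays in $V(\sigma)$ up to and including its first vertex on a leg.

Let $uv$ be an edge of $G$ with $u\in U_\sigma$. Since $u\notin\sh(S')$, no vertex of the route of $uv$ other than $v$ lies on a leg. Thus $v\in V(\sigma)$, which proves~\ref{sp:nbr}.

Let $z\in Z_\sigma$. If $z$ lies on a leg, take $x=z$. Otherwise, some route starting at $z$ has an inner vertex on a leg. Let $x$ be the first such vertex, and let the tether be the portion of the route from $z$ to~$x$. In both cases $x\in V(\sigma)$, so $x$ lies on a bounding leg. Every vertex of the tether has $z$ in its shadow, so the tether avoids~$S$.
\end{proof}

Tethers may intersect each other. Given a set of tethers, a breadth-first search in their union, started simultaneously from their anchors, yields a spanning forest of this union. We call it a \emph{tether forest}. Each of its trees meets $S'$ in exactly one vertex, which is an anchor, and has height at most $k$ when rooted there.

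Fix an integer $L\ge1$, and set $m:=\lceil k^{1/L}\rceil$, $w:=m^{L-1}$, and $M:=m^L\ge k$.

\begin{definition}\label{def:instance}
An \emph{instance} consists of a non-empty set $U\subseteq V(G)$, a scaffold $(F,S)$ for $U$, a family of at most $3000m$ pairwise disjoint \emph{marked paths} of $F$, and a family of pairwise disjoint \emph{territories}. Each territory has an integer \emph{age} $a\ge0$ and the \emph{weight} $m^{\min(a,L-1)}$. We require the following.
\begin{enumerate}[label=\textbf{I.\arabic*},ref=I.\arabic*]
\item\label{I:shape} Each territory is a subtree of $F$ or a single real vertex outside~$U$.
\item\label{I:cover} The territories cover $N_G(U)$.
\item\label{I:weight} Their total weight is at most $200M$, and at most two of them have age at least~$L$.
\end{enumerate}
\end{definition}

The marked paths, and the last statement of the next lemma, are needed only for Theorem~\ref{thm:linear}.

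\begin{lemma}\label{lem:recurse}
The set $U$ of an instance can be split so that every non-empty set $U_\sigma$ is the set of a new instance, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{rec:age} The territories for $U_\sigma$ are \emph{inherited} territories of $U$, whose ages are increased by one, and \emph{new} territories of age~$0$. A vertex of $N_G(U_\sigma)$ belongs to $N_G(U)$ if its territory is inherited, and to $Z$ if its territory is new.
\item\label{rec:width} The set $Z$ is partitioned into at most $6000m$ \emph{subparts}, each with at most $144k$ vertices in each layer.
\item\label{rec:marked} All but at most one of the subparts that meet $N_G(U_\sigma)$ are intersections of $Z$ with marked paths for~$U_\sigma$. Also, $N_G(U_\sigma)$ meets at most $12000$ of the marked paths for~$U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a territory \emph{old} if its age is at least $L-1$, and \emph{young} otherwise. Old territories have weight $w$, so there are at most $200m$ of them. All territories and marked paths are subtrees of~$T$. We apply Lemma~\ref{lem:division} three times: statement~\ref{div:count} to the old territories with $j=1$, statement~\ref{div:weight} to the young territories, and statement~\ref{div:count} to the marked paths with $j=6000$. We split $U$ using the common refinement of these divisions. Including the two additional cuts, the number of intervals is at most
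\[
(1+400m)+(1+400m)+(1+m)+2\le1000m.
\]
Hence, there are at most $3000m$ legs and at most $3000m$ pieces. Fix a piece $\sigma$ with $U_\sigma\neq\emptyset$, and let $I$ and $J$ be as in Lemma~\ref{lem:pieces}\ref{pc:two}.

\myparagraph{Inherited territories.}
We inherit the territories that meet $I$ or~$J$. At most two of them are old, and the young ones have total weight less than~$6w$. So there are at most $2+6w\le8M$ inherited territories. After their ages are increased, at most two have age at least $L$, and their total weight is at most $2w+6wm\le 8M$.

\myparagraph{The new scaffold.}
Choose an anchor and a tether for every vertex of~$Z_\sigma$. Let $Y$ be a tether forest of those tethers whose anchors are far. These tethers have length at most $k$, so $Y$ is disjoint from~$F$. Since $F\cup S'$ is a subtree of $T$, it follows that $F':=F\cup S'\cup Y$ is a tree. Each of its vertices is within distance $k$ of $S'$ in~$F'$. The real vertices of $S'\cup Y$ lie in $\sh(S')$, which avoids~$U_\sigma$. Thus, $(F',S')$ is a scaffold for~$U_\sigma$. In the rest of the proof, the word ``far'' still refers to~$F$.

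\myparagraph{New territories.}
Let $A$ be the set of far vertices that lie on a bounding leg of $\sigma$ and in $V(I)\cup V(J)$. The far vertices of a leg form a path, and $V(I)$ and $V(J)$ induce subtrees of~$T$. So $A$ is a union of at most $12$ paths of~$T$. Obtain $A'$ from $A$ by deleting the vertices of inherited territories. By~\ref{I:shape}, an inherited territory that is not contained in $F$ is a single real vertex outside~$U$. Hence, at most $8M$ vertices are deleted, and $T[A']$ has at most $12(8M+1)\le108M$ components. Every far anchor is a dummy or belongs to $U$, so it remains in~$A'$.

Each component of $T[A']$, together with the trees of $Y$ rooted in it, becomes a new territory. It is a subtree of~$F'$. In addition, each vertex of $Z_\sigma$ whose anchor is not far becomes a new territory on its own. By Property~\ref{prop:leg}, there are at most $6\cdot2k$ such anchors, and hence at most $48k$ such vertices.

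We check that all territories are disjoint. The forest $Y$ avoids $F$ and its real vertices lie in $U$, so it avoids the inherited territories. The set $A'$ avoids them by definition. A vertex of $Z_\sigma$ whose anchor is not far avoids them because it lies in~$U$. Such a vertex is not in $Y$, whose real vertices have far anchors. It is not in $A$ either, since a vertex of $Z_\sigma$ on a leg is its own anchor.

Condition~\ref{I:shape} holds by construction. The new territories cover $Z_\sigma$, and the inherited ones cover $N_G(U)\cap V(\sigma)$. By Lemma~\ref{lem:split}\ref{sp:nbr}, this gives~\ref{I:cover} and~\ref{rec:age}. The total weight is at most $8M+108M+48k\le200M$, which gives~\ref{I:weight}.

\myparagraph{Subparts and marked paths.}
Order all legs arbitrarily, and remove from each leg the vertices of $S$ and of the earlier legs. The non-empty remainders are at most $3000m$ disjoint paths that cover $S'-S$. They are the marked paths of every new instance. There are two kinds of subparts: the intersection of $Z$ with one of these paths, and, for each piece $\tau$, the set of vertices of $Z_\tau$ on no leg. These sets partition $Z$, and there are at most $6000m$ of them. By Lemma~\ref{lem:split}\ref{sp:tether}, each lies in the shadow of at most six legs. So Property~\ref{prop:leg} gives~\ref{rec:width}. Finally, $N_G(U_\sigma)$ is contained in $V(\sigma)$. This set meets at most one subpart of the second kind, and at most $2\cdot 6000$ marked paths for~$U$. This proves~\ref{rec:marked}.
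\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L:=t-2$. We build a hierarchy whose root has $Z=\{r\}$. Its only child is the instance with $U=V(G)\setminus\{r\}$, with $F=S=\{r\}$, with no marked paths, and with the single territory $\{r\}$ of age~$0$. We then apply Lemma~\ref{lem:recurse} recursively. By Lemma~\ref{lem:split}, this terminates and yields a hierarchy. Let $\ca R$ be the partition into its sets~$Z$. By Lemma~\ref{lem:recurse}\ref{rec:width}, each part has $O(km)=O(k^{1+1/L})$ vertices in each layer.

Consider a node with set $U$, and let $Z^1,Z^2,\dots$ be the parts of its parent, its grandparent, and so on. By Lemma~\ref{lem:recurse}\ref{rec:age} and induction, a vertex of $N_G(U)$ in a territory of age $a$ belongs to~$Z^{a+1}$. By \ref{I:cover} and~\ref{I:weight}, the set $N_G(U)$ therefore meets at most $L+2$ parts. So the bags in Lemma~\ref{lem:hierarchy} have size at most $L+3=t+1$, and Lemma~\ref{lem:product} completes the proof.
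\end{proof}

The same hierarchy gives a linear clique if we use the subparts in place of the parts.

\begin{theorem}\label{thm:linear}
For $k\ge4$, every $k$-planar graph is a subgraph of $H\boxtimes P\boxtimes K_k$, where $P$ is a path and $\tw(H)=O(\log k/\log\log k)$.
\end{theorem}
\begin{proof}
Build the above hierarchy with $L:=\lceil2\log k/\log\log k\rceil$, so that $m\le\lceil\sqrt{\log k}\,\rceil$. Apply Lemma~\ref{lem:hierarchy} to the partition into subparts, where $\{r\}$ is one subpart. Consider a node with sets $Z\subseteq U$. The parts $Z$ and $Z^1$ contribute at most $12000m$ subparts to its bag.

At most $L+2$ further parts meet $N_G(U)$. Let $Z^j\ne\{r\}$, with $j\ge2$, be one of them. Let $U'\supseteq U''\supseteq U$ be the sets of the child and of the grandchild of the node of $Z^j$ on the way to our node. Since $Z^j$ avoids $U'$, we have $Z^j\cap N_G(U)\subseteq N_G(U')\cap N_G(U'')$. Apply the first statement of Lemma~\ref{lem:recurse}\ref{rec:marked} to $U'$ and the second one to~$U''$. It follows that $Z^j$ contributes at most $12001$ subparts.

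Thus, every bag has size $O(m+L)=O(\log k/\log\log k)$. Finally, divide each subpart into at most $144$ sets with at most $k$ vertices in each layer. This multiplies the sizes of the bags by at most~$144$.
\end{proof}

If the radius is bounded, then the legs are short, and we can count boundary vertices individually. This saves one unit of treewidth.

\begin{theorem}\label{thm:radius}
Let $k,R\ge1$ and $t\ge3$ be integers. Every $k$-planar graph $G$ of radius at most $R$ is a subgraph of $H\boxtimes K_c$, where $\tw(H)\le t$ and $c=O\big((Rk)^{1+1/(t-1)}\big)$.
\end{theorem}
\begin{proof}
Choose $r$ to be a center of~$G$. All depths are at most $R(k+1)+k\le3Rk$. By Property~\ref{prop:leg}, a leg has at most $5Rk$ vertices outside $S$. So in every split we have $|Z_\sigma|\le6\cdot4\cdot5Rk=120Rk$.

Set $L:=t-1\ge2$, $m:=\lceil(Rk)^{1/L}\rceil$, $w:=m^{L-1}$, and $M:=m^L$. We again build a hierarchy by splitting, starting from $U=V(G)\setminus\{r\}$ and $F=S=\{r\}$. This time, a vertex of $N_G(U)\cap Z^{a+1}$ itself has age $a$ and weight $m^{\min(a,L-1)}$. It is old if $a\ge L-1$, and young otherwise. In particular, vertices of age $0$ are young. We maintain a scaffold $(F,S)$ for $U$ and the following conditions, which hold at the start.
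\begin{enumerate}[label=\textbf{J.\arabic*},ref=J.\arabic*]
\item\label{J:weight} The set $N_G(U)$ has weight at most $200M$ and meets at most $L+1$ parts.
\item\label{J:trees} The vertices of age $0$ are covered by at most $6(200m+1)$ disjoint subtrees of $F$ that contain no old vertex.
\end{enumerate}
Let $\ca Q$ consist of the subtrees in~\ref{J:trees} and of the at most $200m$ old vertices. Apply Lemma~\ref{lem:division}\ref{div:count} with $j=1$ to $\ca Q$, apply Lemma~\ref{lem:division}\ref{div:weight} to the young vertices, and split $U$ using the common refinement. There are $O(m)$ legs, so $|Z|=O(mRk)$.

Consider a piece $\sigma$ with $U_\sigma\ne\emptyset$. The set $V(\sigma)$ meets at most two members of~$\ca Q$. Hence, the vertices of $N_G(U)\cap V(\sigma)$ that are old or have age $0$ belong to at most two parts. The remaining ones have ages $1,\dots,L-2$. Counting $Z$ as well, $N_G(U_\sigma)$ meets at most $2+(L-2)+1=L+1$ parts. With the new ages, its weight is at most $2w+6wm+120Rk\le200M$. This is~\ref{J:weight} for~$U_\sigma$.

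Let $Y$ be a tether forest for the vertices of $Z\cap N_G(U_\sigma)$. Then $(S'\cup Y,S')$ is a scaffold for~$U_\sigma$. From the union of the bounding legs of $\sigma$, delete the at most $200m$ vertices that are old for~$U_\sigma$. At most $6(200m+1)$ components remain. The real vertices of $Y$ have age $0$, so $Y$ contains no old vertex. Attaching the trees of $Y$ to these components gives~\ref{J:trees} for~$U_\sigma$.

By Lemma~\ref{lem:hierarchy}, the quotient has treewidth at most $L+1=t$. All parts have size $O(mRk)$, as required.
\end{proof}

\section{Consequences of the Product Structure}\label{sec:consequences}

Theorem~\ref{thm:upper} holds with the same constant for every $t$, so we may choose $t$ to suit each application.

\myparagraph{Queue number and non-repetitive chromatic number.}
The \emph{queue number} $\qn(G)$ is the least number of colors in an edge coloring such that, for some linear order of the vertices, no two edges of the same color nest. The \emph{non-repetitive chromatic number} $\pi(G)$ is the least number of colors in a vertex coloring such that the color sequence of no path is a word repeated twice. Suppose that $G\subseteq H\boxtimes P\boxtimes K_c$ with $\tw(H)\le t$. Then $\qn(G)\le3c\,\qn(H)+\lfloor3c/2\rfloor$ by~\cite{DJMMUW}, $\qn(H)\le2^t-1$ by~\cite{Wiechert}, and $\pi(G)\le c\cdot4^{t+1}$ by~\cite{DEJWW}. Choosing $t=2+\lceil\sqrt{\log k}\,\rceil$ gives the following.

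\begin{corollary}
For $k\ge2$, the queue number and the non-repetitive chromatic number of every $k$-planar graph are at most $k\cdot2^{O(\sqrt{\log k})}$.
\end{corollary}

\myparagraph{$p$-centered chromatic number.}
The \emph{$p$-centered chromatic number} $\chi_p(G)$ is the least number of colors in a vertex coloring such that every connected subgraph has more than $p$ colors or a color that occurs exactly once. For $G$ as above, $\chi_p(G)\le c\,(p+1)\binom{p+t}{t}$ by~\cite{DFMS,PS}.

\begin{corollary}
For every fixed $t\ge3$ and all $k\ge1$, every $k$-planar graph $G$ satisfies $\chi_p(G)=O\big(k^{1+1/(t-2)}\,p^{t+1}\big)$.
\end{corollary}

\section{Bounding the Clique Size from Below}\label{sec:lower}

We now prove the lower bound in~\eqref{eq:main}, which answers the question of~\cite{BDHK}. For each $k$, a single graph works for all values of~$t$.

\begin{theorem}\label{thm:lower}
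For every sufficiently large $k$, there is a $k$-planar graph $G$ of radius $1$ such that the following hold whenever $G\subseteq H\boxtimes P\boxtimes K_c$ for a path~$P$.
\begin{enumerate}[label=(\alph*)]
\item If $\tw(H)\le t$, where $3\le t\le\frac12\log k$, then $c=\Omega\big(k^{1+1/(t-1)}/\log^{11}k\big)$.
\item If $H$ is planar, then $c=\Omega(k^2/\log^{16}k)$.
\end{enumerate}
\end{theorem}

We attach vertices, called hubs, along a long grid, and we connect them by expanders at many scales. Each expander is almost covered by a few parts. If parts are small, then the same parts cannot cover the expanders at a much finer scale. This forces many stretches of the grid to have hubs in several different parts of one small family. On the other hand, the grid is expensive to cut, so a quotient of small treewidth allows only few such stretches.

\myparagraph{The construction.}
Let $\lambda\ge2$ be an integer, and set $n:=2^\lambda$ and $\delta:=1/(12\lambda)$. Fix an $n$-vertex graph $X$ with at most $2n/\delta^2=288\lambda^2n$ edges that has an edge between any two disjoint sets of at least $\delta n$ vertices each. To see that $X$ exists, choose $2n/\delta^2$ ordered pairs of vertices independently and uniformly at random, and discard loops and repetitions. A given pair of sets receives no edge with probability at most $(1-\delta^2)^{2n/\delta^2}\le e^{-2n}$, and there are at most $3^n<e^{2n}$ pairs of disjoint sets.

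The graph $G_\lambda$ is defined as follows.
\begin{itemize}
\item There is a \emph{hub} $h_x$ for every binary word $x$ with $\lambda\le|x|\le2\lambda-1$. The hubs are ordered lexicographically, with every word preceding its extensions.
\item There is one grid with $n$ rows. Its columns are assigned to the hubs in this order, $n$ consecutive columns to each hub. Every hub is adjacent to all $n$ vertices of its first column.
\item For every binary word $z$ with $0\le|z|\le\lambda-1$, the \emph{block} $B_z$ consists of the $n$ hubs $h_{zy}$ with $|y|=\lambda$. We place a copy of $X$ on each block.
\end{itemize}

\begin{property}\label{prop:drawing}
Any disjoint union of copies of $G_\lambda$ is outer $600\lambda^3n$-planar.
\end{property}
\begin{proof}
List the hubs in order, each followed by its columns, and list each column from top to bottom. Consider the gap between two consecutive vertices of this list. It is spanned by at most $n$ edges of rows, one edge of a column, and $n$ edges between a hub and its column. Blocks whose words have the same length occupy disjoint stretches of the list. So the gap is also spanned by at most $\lambda\cdot288\lambda^2n$ edges of blocks, and by at most $300\lambda^3n$ edges in total.

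Place the vertices in generic convex position in this order, one copy of $G_\lambda$ after another. If an edge $uv$ crosses an edge $e$, then an end of $e$ lies strictly between $u$ and $v$ in the list. Hence, $e$ is crossed at most $2\cdot300\lambda^3n$ times.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\ca R$ be a partition of $V(G_\lambda)$ into parts of size at most~$c$. If $\tw(G_\lambda/\ca R)\le L$, where $2\le L\le\lambda$, then $c=\Omega(n^{1+1/L}/\lambda^6)$. If $G_\lambda/\ca R$ is outerplanar, then $c=\Omega(n^2/\lambda^{10})$.
\end{lemma}
\begin{proof}
Fix a tree-decomposition of $G_\lambda/\ca R$ with bags of size at most $L+1\le2\lambda$. Let $Q\supseteq G_\lambda/\ca R$ be the graph on $\ca R$ in which two parts are adjacent if they share a bag. This graph is chordal and has treewidth at most~$L$. In the outerplanar case, we set $L=2$ and use the decomposition given by the maximal cliques of a maximal outerplanar supergraph, so that $Q$ is outerplanar as well. Let $\rho:=\max(1,c/n)$. Every part has at most $\rho n$ vertices.

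\begin{claim}\label{cl:cover}
For every block $B_z$, there is a family $\ca A_z$ of at most $24\lambda^2$ parts that covers all but at most $n/(4\lambda)$ hubs of~$B_z$.
\end{claim}
\begin{proof}
Replace the parts in the bags by their vertices to get a tree-decomposition of $G_\lambda$, and root it. As long as possible, take a deepest node whose subtree contains more than $\delta n$ unmarked hubs of $B_z$, select its bag, and mark all hubs in its subtree. Fewer than $1/\delta=12\lambda$ bags are selected. After they are deleted from $G_\lambda$, every component has at most $\delta n$ hubs of~$B_z$. Let $\ca A_z$ consist of the parts in the selected bags.

If more than $3\delta n=n/(4\lambda)$ hubs of $B_z$ remained, then we could divide the components into two groups with at least $\delta n$ of these hubs each. There would be no edge between the groups, contrary to the choice of~$X$.
\end{proof}

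In particular, $c\ge n/(48\lambda^2)$. By the definition of $\rho$, this gives
\begin{equation}\label{eq:rho}
c\ge\rho n/(48\lambda^2).
\end{equation}

For a word $y$ with $\lambda\le|y|\le2\lambda-1$, the \emph{cell} of $y$ consists of the hubs whose words have $y$ as a prefix, together with their columns. These columns are consecutive, and there are at least $n$ of them. So the cell contains $n$ disjoint \emph{row segments}, one from each row, and each segment contains a neighbor of every hub of the cell. Cells of distinct words of the same length are disjoint. For a family $\ca A$ of parts, a cell is \emph{$\ca A$-rich} if its hubs meet at least $L$ parts of~$\ca A$.

Let $\mu$ be the least integer such that $m:=2^\mu\ge192\lambda^3\rho$. Then $m<384\lambda^3\rho$.

\begin{claim}\label{cl:many}
If $(L-1)\mu\le\lambda-1$, then there is a family $\ca A$ of at most $24\lambda^3$ parts with at least $n/(4\lambda m^{L-2})$ pairwise disjoint $\ca A$-rich cells.
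\end{claim}
\begin{proof}
Choose a binary word $\omega$ of length $2\lambda-1$ uniformly at random, and let $\omega_i$ be its prefix of length~$i$. For $0\le i\le\lambda-1$, let $A_i$ be the part that contains the hub $h_{\omega_{i+\lambda}}$. Call $\omega$ \emph{good} if
\[
A_i\in\ca A_{\omega_i}\ \text{ for all } i,\qquad\text{and}\qquad A_j\notin\ca A_{\omega_i}\ \text{ whenever } j\ge i+\mu.
\]
Given $\omega_i$, the hub $h_{\omega_{i+\lambda}}$ is uniform in~$B_{\omega_i}$. So the first condition fails with probability at most $\lambda\cdot1/(4\lambda)=1/4$. Given $\omega_i$, the hub $h_{\omega_{j+\lambda}}$ is uniform among $2^{j-i}n$ hubs, of which $\ca A_{\omega_i}$ covers at most $24\lambda^2\rho n$. So the second condition fails with probability at most
\[
\lambda\sum_{d\ge\mu}24\lambda^2\rho\,2^{-d}=48\lambda^3\rho/m\le1/4 .
\]
Hence, $\omega$ is good with probability at least $1/2$.

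If $\omega$ is good, then two of the parts $A_0,A_1,\dots$ are distinct whenever their indices differ by at least~$\mu$. Let the \emph{type} of $\omega$ be the largest $i$ with $A_i=A_0$, so $i<\mu$. Put $j:=i+1+(L-2)\mu$, which is at most $(L-1)\mu\le\lambda-1$. Since $A_i$ does not occur again, the $L$ parts
\begin{equation}\label{eq:parts}
A_i\qquad\text{and}\qquad A_{i+1+s\mu}\quad(0\le s\le L-2)
\end{equation}
are distinct. Each of them contains a hub of the cell of $\omega_{i+\lambda}$.

By averaging, we can fix $i$, and then a word $z$ of the corresponding length $j$, with the following property. Conditioned on $\omega_j=z$, the word $\omega$ is good and has type $i$ with probability at least $1/(2\mu)\ge1/(2\lambda)$. Let $\ca A$ be the union of the families $\ca A_{z'}$ over the at most $\lambda$ prefixes $z'$ of~$z$. For each such $\omega$, the parts in~\eqref{eq:parts} belong to $\ca A$, so the cell of $\omega_{i+\lambda}$ is $\ca A$-rich. Under our conditioning, $\omega_{i+\lambda}$ is uniform among $2^{i+\lambda-j}=n/(2m^{L-2})$ words. The claim follows.
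\end{proof}

\begin{claim}\label{cl:few}
Let $\ca A$ be a family of at most $24\lambda^3$ parts. Any collection of pairwise disjoint $\ca A$-rich cells has size at most $800\lambda^7\rho^2$, and at most $800\lambda^7\rho$ in the outerplanar case.
\end{claim}
\begin{proof}
We count only cells of the given collection. First, let $A,B\in\ca A$ be distinct and non-adjacent in~$Q$. Their subtrees are separated by an edge of the decomposition tree. The at most $L+1$ parts common to the two bags of this edge separate $A$ from $B$ in $Q$, and they include neither $A$ nor~$B$. If a cell has hubs in both $A$ and $B$, then each of its $n$ row segments meets one of these parts. So there are at most $(L+1)\rho$ such cells. Over all pairs, this accounts for at most $\frac12(24\lambda^3)^2\cdot2\lambda\rho=576\lambda^7\rho$ cells.

Every other cell has hubs in all parts of some $L$-clique $\ca K$ of $Q[\ca A]$; call it a \emph{$\ca K$-cell}. In a perfect elimination order of $Q[\ca A]$, each vertex has at most $L$ later neighbors, so it is the first vertex of at most $L$ such cliques. Hence, there are at most $24\lambda^4$ choices of~$\ca K$. Fix one, and call a part outside $\ca K$ a \emph{cap} if it is adjacent in $Q$ to all parts of~$\ca K$. We make two observations.
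\begin{enumerate}[label=(\roman*)]
\item\label{cap:meet} Every row segment of a $\ca K$-cell meets a part of $\ca K$ or a cap. Indeed, suppose that it avoids the parts of~$\ca K$. The subtrees of the parts that it meets have a connected union, and this union intersects the subtree of every part of~$\ca K$. By the Helly property, some bag contains $\ca K$ and a part that meets the segment.
\item\label{cap:unique} Every component of $Q-\ca K$ contains at most one cap. Otherwise, $\ca K$ and a path between two caps would give a $K_{L+2}$ minor.
\end{enumerate}

In the outerplanar case, $\ca K$ is an edge and has at most two caps. By~\ref{cap:meet}, every $\ca K$-cell contains at least $n$ vertices from at most four fixed parts. So there are at most $4\rho$ such cells, and the total is at most $576\lambda^7\rho+96\lambda^4\rho\le800\lambda^7\rho$.

In the general case, let $g:=\lfloor2\rho\rfloor+1$. Divide the $\ca K$-cells, from left to right, into groups of $g$, leaving fewer than $g$ cells over. For each group, consider the subgrid from its first column to its last column. We claim that it contains at least $n/2$ vertices from the parts of~$\ca K$. If not, then more than $n/2$ of its rows and at least one of its columns avoid these parts. These rows and this column form a connected graph, so by~\ref{cap:unique} they meet at most one cap. By~\ref{cap:meet}, this cap meets each of these rows in each of the $g$ cells. It therefore has more than $gn/2>\rho n$ vertices, a contradiction.

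The subgrids of different groups are disjoint, and the parts of $\ca K$ have at most $L\rho n$ vertices. So there are at most $2L\rho$ groups, and fewer than $g(2L\rho+1)\le9\lambda\rho^2$ cells are $\ca K$-cells. The total is at most $576\lambda^7\rho+216\lambda^5\rho^2\le800\lambda^7\rho^2$.
\end{proof}

We now compare the two counts. If $(L-1)\mu\ge\lambda$, then $n\le m^{L-1}$. Otherwise, Claims~\ref{cl:many} and~\ref{cl:few} give $n\le3200\lambda^8\rho^2m^{L-2}$. In both cases $n\le(384\lambda^4\rho)^L$, so $\rho\ge n^{1/L}/(384\lambda^4)$. In the outerplanar case, where $L=2$, the same two alternatives give $n\le3200\lambda^8\rho$. Both statements of the lemma now follow from~\eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\lambda$ be the largest integer with $600\lambda^32^\lambda\le k$. For large $k$, we have $\frac12\log k\le\lambda\le\log k$ and $n=2^\lambda=\Omega(k/\log^3k)$. As in the lower bound of~\cite{DJMMUW}, we use a dominating vertex to make the path factor useless. Let $G$ consist of $n^2$ disjoint copies of $G_\lambda$ and a vertex $v$ adjacent to all other vertices. By Property~\ref{prop:drawing}, $G$ is $k$-planar.

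Suppose that $G\subseteq H\boxtimes P\boxtimes K_c$. Every layering of $G$ has at most three non-empty layers. By Lemma~\ref{lem:product}, $G$ has a partition into parts of size at most $3c$ whose quotient is a subgraph of~$H$. If the part of $v$ meets every copy of $G_\lambda$, then $3c\ge n^2$, and both statements hold.

Otherwise, restrict the partition to a copy that avoids this part. All parts meeting this copy are adjacent to the part of~$v$. So the quotient of the copy has treewidth at most $t-1$ if $\tw(H)\le t$, and it is outerplanar if $H$ is planar. Lemma~\ref{lem:lower} gives $c=\Omega(n^{1+1/(t-1)}/\lambda^6)$ and $c=\Omega(n^2/\lambda^{10})$, respectively. Substituting the bounds on $n$ and $\lambda$ completes the proof.
\end{proof}

Combining the upper and lower bounds, we obtain the treewidth needed for a clique of a given size.

\begin{corollary}\label{cor:tradeoff}
\begin{enumerate}[label=(\alph*)]
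\item For fixed $0<\varepsilon\le1$, the least constant $t$ with $c(k,t)=O(k^{1+\varepsilon})$ is $\lceil1/\varepsilon\rceil+1$ or $\lceil1/\varepsilon\rceil+2$.
\item For fixed $a\ge0$, the least $t$ with $c(k,t)\le k\log^ak$ is $\Theta(\log k/\log\log k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a), the condition $1/(t-2)\le\varepsilon$ is sufficient by Theorem~\ref{thm:upper}, and $1/(t-1)\le\varepsilon$ is necessary by Theorem~\ref{thm:lower}. For (b), the upper bound is Theorem~\ref{thm:linear}. By Theorem~\ref{thm:lower}, either $t>\frac12\log k$ or $k^{1/(t-1)}=O(\log^{a+11}k)$. In both cases, $t=\Omega(\log k/\log\log k)$.
\end{proof}

Finally, we determine the exact exponent for outer $k$-planar graphs, whose product structure was studied by Campbell et al.~\cite{Campbell}.

\begin{corollary}\label{cor:outer}
For every fixed $t\ge2$ and all $k\ge1$, every outer $k$-planar graph is a subgraph of $H\boxtimes K_c$ with $\tw(H)\le t$ and $c=O(k^{1+1/t})$. Some outer $k$-planar graphs require $c=\Omega(k^{1+1/t}/\log^{11}k)$.
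\end{corollary}
\begin{proof}
Add a vertex $r$ adjacent to all others, and apply Theorem~\ref{thm:radius} with center $r$ and treewidth $t+1$. In its proof, $\{r\}$ is a part. It is adjacent to all other parts, so deleting it leaves treewidth at most~$t$. The lower bound follows from Property~\ref{prop:drawing} and Lemma~\ref{lem:lower}, with $L=t$ and with $\lambda$ chosen as above.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The product structure of $k$-planar graphs cannot have both constant treewidth and a linear clique. It can have constant treewidth with a clique of size $O(k^{1+\varepsilon})$, or a linear clique with treewidth $O(\log k/\log\log k)$. Given a $k$-planar drawing, our partitions can be computed in polynomial time, since each of the at most $|V(G)|$ splits takes polynomial time.

The main remaining question is the exact exponent of $c(k,t)$, which lies between $1+1/(t-1)$ and $1+1/(t-2)$. By Theorem~\ref{thm:radius}, a larger exponent in the lower bound would require graphs whose radius grows at least polynomially with~$k$. It also remains open whether the factor $2^{O(\sqrt{\log k})}$ can be removed from our bounds on the queue number and on the non-repetitive chromatic number.

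\end{document}
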